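\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[height=8.5in,width=5.9in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prece}{\prec_E}
\newcommand{\preceeq}{\preceq_E}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Monotone paths and an exact criterion for\\
elementary symmetric polynomial dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in each dimension $n$ and on each open interval of positive numbers, all functions $\psi$ for which $\sum_i\psi(x_i)$ is monotone under the dominance order induced by the elementary symmetric polynomials. No regularity of $\psi$ is assumed. The main tool is a path theorem: \emph{any} two monic polynomials of degree $n$ with positive roots are joined by at most $n$ line segments along which every root and every coefficient is monotone. It implies that the connecting-curve conjecture of Pompe and Neff holds on every open interval not containing $0$; on every other open interval the conjecture is false. As applications we obtain a refinement of the sum-of-squared-logarithms inequality with best constants, and exact monotonicity rules for R\'enyi entropies of all positive orders and for subentropy.
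\end{abstract}

\section{Introduction}
For $x\in\R^n$, the elementary symmetric polynomials $e_k(x)$ are given by
\[
P_x(s):=\prod_{i=1}^n(s-x_i)=\sum_{k=0}^n(-1)^ke_k(x)\,s^{n-k}.
\]
Following Sra~\cite{sra}, we write $x\preceeq y$ if $e_k(x)\le e_k(y)$ for all $k$, and $x\prece y$ if moreover $e_n(x)=e_n(y)$. A function $F$ is \emph{E-monotone} if $x\prece y$ implies $F(x)\le F(y)$. We also allow arbitrary signs. For $\eps\in\{-1,0,1\}^n$, put
\begin{equation}\label{eq:order}
x\le_\eps y\quad\Longleftrightarrow\quad e_k(y)-e_k(x)\in\eps_k\cdot[0,\infty)\quad\text{for } k=1,\dots,n,
\end{equation}
and call $F$ \emph{$\eps$-monotone} if $x\le_\eps y$ implies $F(x)\le F(y)$. E-monotonicity is the case $\eps=(1,\dots,1,0)$.

The best known E-monotone function is $\sum_i(\log x_i)^2$. Its monotonicity is the sum-of-squared-logarithms inequality (SSLI), proved in all dimensions in~\cite{bnst}. The main result of~\cite{sra} is that $\sum_i\psi(x_i)$ is E-monotone whenever $\psi$ is a positive mixture of the functions $\log(t+s)$ or $\log(1+ts)$. \v{S}ilhav\'y~\cite{silhavy} showed that it suffices for $s\psi'(s)$ to be a Pick function, and related ideas appear in Jozsa and Mitchison~\cite{jm}. These conditions do not depend on $n$, and they force $\psi$ to be analytic. For fixed $n$, Pompe and Neff~\cite{pn} found differential inequalities that are necessary when $\psi\in C^n$. They proved sufficiency for those pairs $x,y$ that are joined by a curve along which every $e_k$ is nondecreasing and the entries are distinct, apart from countably many times. They conjectured that such a curve exists within any given open interval of entries~\cite[Conj.~2.5]{pn}, and proved this for $\prece$ on $(0,\infty)$ when $n\le4$.

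The closest earlier work is older. In proving that $x\preceeq y$ implies $x^\alpha\preceeq y^\alpha$ for $0<\alpha\le 1$, Efroymson, Swartz and Wendroff~\cite{esw} joined nonnegative vectors $x\preceeq y$ by a path in the orthant along which every $e_k$ is nondecreasing; Zielke~\cite{zielke} gave elementary proofs for $n\le5$.\footnote{We have not been able to consult~\cite{esw} itself, and our proofs do not use it. We claim no novelty for the existence of such a path for comparable vectors on the whole half-line. The same goes for what follows by combining it with~\cite{pn}, namely Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:local} for smooth functions when $I=(0,\infty)$ and all $\eps_k\ge0$.} Our path theorem goes further in three ways. The endpoints need not be comparable. The entries move monotonically as well, so the path stays in any interval that contains the entries of its endpoints. Finally, the path is polygonal in coefficient space with at most $n$ segments, and this bound is optimal. The proof uses little beyond Descartes' rule of signs. It yields an exact criterion for every $n$, every $\eps$ and every positive interval, and for $\prece$ we also remove all regularity assumptions. Section~\ref{sec:real} shows that both the conjecture and the criterion break down on intervals containing $0$.

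\section{E-monotonicity}
Throughout, $n\ge2$, and until Section~\ref{sec:real} the letter $I$ denotes a nonempty open subinterval of $(0,\infty)$. A vector is \emph{sorted} if $x_1\le\dots\le x_n$. ``Monotone'' is meant in the weak sense. Here is the criterion.

\begin{theorem}\label{thm:main}
Let $\psi:I\to\R$ and $F(x)=\sum_{i=1}^n\psi(x_i)$.
\begin{enumerate}
\item[(a)] If $\psi$ is continuous, then $F$ is $\eps$-monotone on $I^n$ if and only if, as distributions on $I$,
\begin{equation}\label{eq:crit}
\eps_k(-1)^{k-1}\bigl(s^{n-k}\psi'(s)\bigr)^{(n-1)}\ge0,\qquad k=1,\dots,n.
\end{equation}
\item[(b)] If $\psi$ is arbitrary, then $F$ is E-monotone on $I^n$ if and only if $\psi(s)=\psi_0(s)+a(\log s)$, where $a:\R\to\R$ is additive and $\psi_0$ is a continuous function satisfying \eqref{eq:crit} with $\eps=(1,\dots,1,0)$. For $n\ge3$, such a $\psi_0$ is of class $C^{n-1}$ and $\psi_0^{(n-1)}$ is locally Lipschitz.
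\end{enumerate}
\end{theorem}

It rests on the following analogue of the Hardy--Littlewood--P\'olya decomposition of majorization into T-transforms~\cite[Ch.~2]{moa}.

\begin{theorem}\label{thm:path}
Let $x,y\in(0,\infty)^n$ be sorted, and let $r$ be the number of $k$ with $e_k(x)\ne e_k(y)$. There is a continuous path $z(t)$ of sorted vectors from $x$ to $y$ such that
\begin{enumerate}
\item[(i)] each of the $2n$ functions $z_i(t)$ and $e_k(z(t))$ is monotone;
\item[(ii)] $P_{z(t)}$ traverses a polygonal line with at most $r$ segments.
\end{enumerate}
If $x$ and $y$ each have distinct entries, then so does every $z(t)$.
\end{theorem}

\subsection{Monotone paths}
We first construct a single segment. For $T\subseteq\{1,\dots,n\}$ and $k\notin T$, let
\[
\tau_T(k):=(-1)^{\#\{l\in T\,:\,l<k\}}.
\]

\begin{lemma}\label{lem:move}
Let $a_1\le\dots\le a_m$ be the entries of $x\in(0,\infty)^n$ in $m\ge1$ different positions, and let $\delta=\pm1$. Let $b_1,\dots,b_m>0$ satisfy $\sgn(b_j-a_j)=\delta(-1)^{m-j}$. Suppose that the open intervals $J_j$ between $a_j$ and $b_j$ are disjoint and ordered from left to right. Then for every $T\subseteq\{1,\dots,n\}$ with $|T|=m-1$ there are $c^*>0$ and a continuous path $z(c)$, $0\le c\le c^*$, with $z(0)=x$ and the following properties.
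\begin{enumerate}
\item[(i)] The $j$-th chosen entry moves strictly monotonically from $a_j$ towards $b_j$ without passing it, and at least one chosen entry reaches its target at $c=c^*$. The other entries are fixed.
\item[(ii)] $e_k(z(c))$ is constant for $k\in T$. For $k\notin T$ it equals $e_k(x)+\delta\tau_T(k)\rho_kc$ with $\rho_k>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A(s)=\prod_j(s-a_j)$, $G=P_x/A$ and $N=n-m$. Let $k_0<\dots<k_N$ be the indices outside $T$. Divisibility by $G$ imposes $N$ linear conditions, so some nonzero linear combination $R$ of the $N+1$ monomials $s^{n-k_j}$ has the form $R=GW$. Now $G$ has $N$ positive roots, counted with multiplicity. By Descartes' rule, the $N+1$ coefficients of $R$ are therefore nonzero and alternate in sign, and $W$ has no positive root. Changing the sign of $R$ if necessary, we have
\[
R=\sum_{j=0}^N(-1)^j\rho_{k_j}s^{n-k_j},\qquad \rho_{k_j}>0,\qquad W>0\text{ on }(0,\infty),\qquad \deg W\le m-1.
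\]
Consider the monic polynomials
\[
P_x-\delta cR=G\cdot(A-\delta cW).
\]
Passing from $P_x$ to this polynomial changes $e_{k_j}$ by $\delta(-1)^{k_j-1-j}\rho_{k_j}c$ and fixes $e_k$ for $k\in T$. Exactly $k_j-1-j$ elements of $T$ lie below $k_j$, which gives (ii).

It remains to locate the roots. No $b_j$ equals an $a_l$, for otherwise two adjacent entries would move in the same direction. Hence on $J_j\cup\{b_j\}$ the sign of $A$ is $(-1)^{m-j}\sgn(b_j-a_j)=\delta$. So $f=\delta A/W$ vanishes at each $a_j$ and is positive at each $b_j$. Set $c^*=\min_jf(b_j)$. For $0<c<c^*$ the equation $f=c$ has a solution $\zeta_j(c)$ in each $J_j$, and these are all the roots of the degree $m$ polynomial $A-\delta cW$.

By continuity of roots, $\zeta_j$ extends continuously to $[0,c^*]$, with $\zeta_j(0)=a_j$. Since $f(\zeta_j(c))=c$, it is injective and hence strictly monotone. At $c=c^*$ some $b_j$ is a root, so $b_j=\zeta_l(c^*)\in J_l\cup\{b_l\}$ for some $l$. As $b_j\notin J_l$, we get $\zeta_l(c^*)=b_l$.
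\end{proof}

Let $x\ne y$ be sorted. Delete the zeros from the sequence $(y_i-x_i)$ and split the rest into maximal runs of constant sign. We say that $(x,y)$ has \emph{type} $(m,\delta)$ if there are $m$ runs and the last has sign $\delta$. Choose the last index of each positive run and the first index of each negative run, and call these $i_1<\dots<i_m$. Because $x$ and $y$ are sorted, $a_j=x_{i_j}$ and $b_j=y_{i_j}$ satisfy the hypotheses of Lemma~\ref{lem:move}. We call the resulting path the \emph{$T$-move from $x$ towards $y$}.

A $T$-move keeps the vector sorted. Indeed, if $z_i$ moves up then $y_{i+1}\le x_{i+1}$, and if $z_{i+1}$ moves down then $x_i\le y_i$. In both cases
\[
z_i\le y_i\le y_{i+1}\le z_{i+1}.
\]
In all other cases $z_i\le x_i\le x_{i+1}\le z_{i+1}$. The same chains show that $z$ has distinct entries if $x$ and $y$ do.

The key point is that $T$ can be chosen so that the coefficients also move towards their targets. This is a nonlinear variation-diminishing property, and the argument is in the spirit of the univalence theorem of Gale and Nikaid\^o~\cite{gn}.

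\begin{lemma}\label{lem:signs}
Let $x\neq y$ be sorted positive vectors, with $(x,y)$ of type $(m,\delta)$, and put $u_k=e_k(y)-e_k(x)$. There is a set $T$ with $|T|=m-1$ such that $\delta\tau_T(k)u_k>0$ for all $k\notin T$.
\end{lemma}
\begin{proof}
We first show that there are no indices $l_1<\dots<l_m$ with
\begin{equation}\label{eq:bad}
\delta(-1)^{j-1}u_{l_j}\le0,\qquad j=1,\dots,m.
\end{equation}
Among all counterexamples, of any type, take one in which $x$ and $y$ differ in the fewest positions. Perform the whole $\{l_1,\dots,l_{m-1}\}$-move from $x$ towards $y$. It ends at a sorted vector $x'$ that differs from $y$ in fewer positions. By Lemma~\ref{lem:move}(ii), the numbers $u_k'=e_k(y)-e_k(x')$ still satisfy \eqref{eq:bad}, strictly for $j=m$. In particular $x'\ne y$.

Let $(x',y)$ have type $(m',\delta')$. The sign sequence of $y-x'$ arises from that of $y-x$ by replacing some terms with zeros. So either $\delta'=\delta$ and $m'\le m$, or $\delta'=-\delta$ and $m'\le m-1$. The indices $l_1,\dots,l_{m'}$ in the first case, and $l_2,\dots,l_{m'+1}$ in the second, make $(x',y)$ a smaller counterexample. This is a contradiction.

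Now let $l_1$ be the least index with $\delta u_{l_1}\le0$, let $l_2$ be the least index above $l_1$ with $-\delta u_{l_2}\le0$, and continue as long as possible. By the above, at most $m-1$ indices are chosen. By construction, the set $T$ of chosen indices satisfies $\delta\tau_T(k)u_k>0$ for $k\notin T$. Adding to $T$ the largest index outside $T$ does not change $\tau_T$ at the remaining indices. We repeat this until $|T|=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $\nu(x)$ count how many of the $2n$ quantities $x_i$, $e_k(x)$ differ from their values at $y$. If $x\ne y$, then Lemma~\ref{lem:signs} gives
\[
\nu(x)\ge m+(n-m+1)=n+1.
\]
Take $T$ from that lemma and start the $T$-move from $x$ towards $y$. Each of the $2n$ quantities is either fixed or moves towards its value at $y$. Stop as soon as one of the moving quantities reaches that value, which happens by time $c^*$. The polynomial $P_z$ has traversed a segment, and $\nu$ has decreased. Repeat from the new point. Initially $\nu\le n+r$, so we arrive at $y$ after at most $r$ moves.
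\end{proof}

\noindent\textbf{Remark.} The vectors $x=(1,\dots,1)$ and $y=(2,\dots,2)$ require $n$ segments. Suppose that $\mu\ge2$ entries of $z$ equal $1$ at the start of a segment with affine parameter $c\ge 0$. Put $w=z-x\ge0$ and $j=n-\mu+1$. Every $e_k(w)$ is affine in $c$, and at $c=0$ we have $e_{j-1}(w)>0=e_j(w)$. Newton's inequality $e_{j-1}e_{j+1}\le e_j^2$ gives $e_{j+1}(w)=O(c^2)$, so $e_{j+1}(w)\equiv0$. Thus at most one entry leaves the value $1$ on each segment.

\medskip
The conjecture of Pompe and Neff also asks that the entries be distinct along the curve, even when the endpoints have repeated entries. The next result proves it on $I$, again without assuming that the endpoints are comparable.

\begin{theorem}\label{thm:pn}
Let $x\ne y$ be sorted vectors in $I^n$. There is a continuous path $z:[0,1]\to I^n$ of sorted vectors from $x$ to $y$ such that every $e_k(z(t))$ is monotone, $z(t)$ has distinct entries for $0<t<1$, and $P_{z(t)}$ is piecewise affine on each compact subinterval of $(0,1)$. In particular, $z$ is differentiable outside a countable set.
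\end{theorem}
\begin{proof}
Say that $p$ is \emph{between} $x$ and $y$ if each $e_k(p)$ lies in the closed interval with endpoints $e_k(x)$ and $e_k(y)$. We claim that every neighborhood of $x$ contains a sorted vector with distinct entries that is between $x$ and $y$.

Suppose that the value $a$ is repeated in $x$. Take $T$ from Lemma~\ref{lem:signs}, and let $a_1\le\dots\le a_m$ be the entries chosen for the $T$-move. If $a$ is not among them, substitute $a$ for the last $a_j$ below $a$, or for $a_1$ if there is none. The list is still nondecreasing. A tie $a_j=a_{j+1}$ occurs only if $a_j$ is to move down and $a_{j+1}$ up, since this was so before the substitution. Hence Lemma~\ref{lem:move} applies with $b_j=a_j+\delta(-1)^{m-j}\eta$ for small $\eta>0$.

A short initial piece of this path stays between $x$ and $y$, by the choice of $T$, and merges no distinct entries. It splits the value $a$, because either exactly one copy of $a$ moves or two copies move in opposite directions. So the number of distinct entries increases. Sorting and repeating at most $n-1$ times proves the claim.

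By the claim, choose $p_0\ne y$ near $x$ and between $x$ and $y$. Then choose $q_0\ne p_0$ near $y$ and between $y$ and $p_0$. Both are sorted vectors in $I^n$ with distinct entries, and we take $p_0=x$ or $q_0=y$ if that endpoint already has distinct entries. If $p_0\ne x$, choose inductively such vectors $p_{j+1}\ne p_j$ between $x$ and $p_j$, with $p_j\to x$. If $q_0\neq y$, choose $q_j\to y$ in the same way. Every $e_k$ is monotone along the sequence $\dots,p_1,p_0,q_0,q_1,\dots$.

Join consecutive terms by Theorem~\ref{thm:path}. These paths have distinct entries. Since the entries are monotone on each of them, they stay in $I^n$ and shrink to $x$ and to $y$ at the two ends. Their concatenation is the required path. The last assertion holds because simple roots depend smoothly on the coefficients.
\end{proof}

\subsection{Proof of the criterion}
Near a vector with distinct entries, $e_1,\dots,e_n$ are local coordinates. Differentiating $P_x(x_i)=0$ gives the familiar formula (see~\cite{jm,pn})
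\begin{equation}\label{eq:partial}
\frac{\partial F}{\partial e_k}=(-1)^{k-1}\sum_{i=1}^n\frac{x_i^{n-k}}{\prod_{j\ne i}(x_i-x_j)}\,\frac{\partial F}{\partial x_i}.
\end{equation}
The range of $(e_1,\dots,e_n)$ is not convex, but the signs of these derivatives still decide monotonicity.

\begin{prop}\label{prop:local}
Let $F$ be symmetric and continuous on $I^n$, and $C^1$ where the entries are distinct. Then $F$ is $\eps$-monotone if and only if $\eps_k\,\partial F/\partial e_k\ge0$ for all $k$ at all vectors with distinct entries.
\end{prop}
\begin{proof}
For necessity, vary one local coordinate $e_k$. For sufficiency, let $x\le_\eps y$ be sorted and different, and take the path of Theorem~\ref{thm:pn}. Away from its corners, $\frac{d}{dt}e_k(z(t))\in\eps_k\cdot[0,\infty)$. So $F(z(t))$ is nondecreasing on $(0,1)$, and by continuity on $[0,1]$.
\end{proof}

It helps to use the variable $u=\log s$. Let $\theta=d/du=s\,d/ds$. From the identity $s^{q}(d/ds)^q=\theta(\theta-1)\cdots(\theta-q+1)$ we get
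\begin{equation}\label{eq:L}
L_{n,k}\psi:=(-1)^{k-1}s^k\bigl(s^{n-k}\psi'\bigr)^{(n-1)}=(-1)^{k-1}\,\theta\prod_{i=1-k}^{n-k-1}(\theta+i)\,\psi .
\end{equation}
For $k<n$ this says that $L_{n,k}=M_{n-1-k,\,k-1}$, where
\begin{equation}\label{eq:M}
M_{j,l}:=\theta^2\prod_{i=1}^j(i+\theta)\prod_{i=1}^l(i-\theta),\qquad M_{j+1,l}+M_{j,l+1}=(j+l+2)M_{j,l}.
\end{equation}
So the criterion for E-monotonicity reads: $M_{j,l}\psi\ge0$ whenever $j+l=n-2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\psi$ be smooth. As observed in~\cite{pn}, the right side of \eqref{eq:partial} is then $(-1)^{k-1}$ times the divided difference of $s^{n-k}\psi'$ at $x_1,\dots,x_n$. By the mean value theorem for divided differences, \eqref{eq:crit} implies $\eps_k\,\partial F/\partial e_k\ge0$. The converse follows by letting the nodes coalesce. Now apply Proposition~\ref{prop:local}.

For continuous $\psi$, put $\psi_\eta(s)=\int\psi(se^v)\chi_\eta(v)\,dv$, where $\chi_\eta$ is a smooth probability density supported in $[-\eta,\eta]$. These functions are smooth on intervals that exhaust $I$, and they converge to $\psi$ locally uniformly as $\eta\to0$. The order $\le_\eps$ is invariant under scaling, so $\psi$ gives an $\eps$-monotone sum if and only if every $\psi_\eta$ does. The operator $L_{n,k}$ has constant coefficients in $u$, so $\eps_kL_{n,k}\psi\ge0$ if and only if the same holds for every $\psi_\eta$. The smooth case therefore proves (a).

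(b) The sum $\sum_ia(\log x_i)=a(\log e_n(x))$ depends only on $e_n$, so sufficiency follows from (a). Conversely, let $F$ be E-monotone. Appending the same positive entries to two vectors preserves $\prece$, so $\psi(x_1)+\psi(x_2)$ is E-monotone on $I^2$. Hence $g(u)=\psi(e^u)$ satisfies
\[
g(\lambda u+(1-\lambda)v)+g((1-\lambda)u+\lambda v)\le g(u)+g(v),\qquad 0\le\lambda\le1 .
\]
By Ng's theorem~\cite{ng} (see also~\cite{pales}), a function on an open interval with this property is the sum of a convex function and an additive function. Thus $\psi=\psi_0+a\circ\log$ with $\psi_0$ continuous, and (a) applies to $\psi_0$.

Finally let $n\ge3$ and $\mu_{j,l}=M_{j,l}\psi_0$. By \eqref{eq:M}, $\mu_{0,n-3}$ is a nonnegative measure and
\[
0\le\mu_{0,n-2}\le(n-1)\mu_{0,n-3}.
\]
Also $\theta\mu_{0,n-3}=(n-2)\mu_{0,n-3}-\mu_{0,n-2}$ is locally a finite measure, so $\mu_{0,n-3}$ is a locally bounded function. Therefore $\mu_{0,n-2}$ is locally bounded too. Since $M_{0,n-2}$ is a constant-coefficient operator of order $n$ in $u$, it follows that $\psi_0^{(n)}$ is locally bounded.
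\end{proof}

\noindent\textbf{Remark.} Zero entries can be included. For $\psi:[0,\infty)\to\R$, the sum $F$ is E-monotone on $[0,\infty)^n$ if and only if it is E-monotone on $(0,\infty)^n$ and $\psi$ is nondecreasing. Necessity follows from the pairs $(s,0,\dots,0)\prece(s',0,\dots,0)$ with $s\le s'$.

For sufficiency, $\psi$ is continuous on $(0,\infty)$ by (b), because a locally bounded additive function is linear. If $x\prece y$, then $x$ has at least as many zeros as $y$, so we may replace $\psi(0)$ by $\psi(0+)$. Let $x=(x',0)\prece y=(y',0)$. Add $\eta>0$ to the entries of $x'$ and $2\eta$ to those of $y'$, which makes all $n-1$ inequalities strict. Then append sufficiently small positive entries that make the two products equal. This exhibits $(x,y)$ as a limit of positive pairs ordered by $\prece$.

\subsection{Dependence on the dimension}
Every dimension has its own class of E-monotone sums. To see this, take
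\[
\psi(s)=\tfrac12(\log s)^2+\kappa\cos(\log s),\qquad \pi_j=\prod_{i=1}^j\sqrt{1+i^{-2}}.
\]
The minimum of $M_{j,l}\psi$ over $(0,\infty)$ is $j!\,l!\,(1-|\kappa|\pi_j\pi_l)$. So $F$ is E-monotone on $(0,\infty)^n$ exactly when $|\kappa|\max_{j+l=n-2}\pi_j\pi_l\le1$, and this maximum increases strictly with $n$.

The integral representations of~\cite{sra,silhavy} describe the intersection of these classes. They are forced even by monotonicity on an arbitrarily short interval. For $0<p<1$ let
\[
K_p(s)=\frac{\log(1-p+ps)-p\log s}{p(1-p)},
\]
with the limiting cases $K_0(s)=s-1-\log s$ and $K_1(s)=s^{-1}-1+\log s$.

\begin{corr}\label{cor:all}
Let $\psi$ be continuous on $I$, and let $s_0\in I$. Then $\sum_i\psi(x_i)$ is E-monotone on $I^n$ for every $n$ if and only if
\[
\psi(s)=a+b\log s+\int_{[0,1]}K_p(s/s_0)\,d\omega(p)
\]
for some $a,b\in\R$ and some finite nonnegative measure $\omega$.
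\end{corr}
\begin{proof}
By scaling, assume $s_0=1$. Sufficiency is the argument of~\cite{sra}: if $x\prece y$, then $\prod_i(1-p+px_i)\le\prod_i(1-p+py_i)$ and $\prod_ix_i=\prod_iy_i$.

For necessity we adapt Sokal's proof~\cite{sokal} of Widder's characterization of Stieltjes functions. By Theorem~\ref{thm:main}, $\psi$ is smooth and $c_{j,l}=M_{j,l}\psi/(j+l+1)!\ge0$ for all $j,l\geq 0$. By \eqref{eq:M}, $c_{j+1,l}=c_{j,l}-c_{j,l+1}$. So the sequence $(c_{0,l}(1))_{l\ge0}$ is completely monotone, and Hausdorff's moment theorem gives $c_{0,l}(1)=\int_{[0,1]}p^l\,d\omega(p)$.

Put $h=\theta^2\psi/s$, so that $M_{0,l}\psi=(-1)^ls^{l+1}h^{(l)}$. From $0\le c_{0,l}\le c_{0,0}$ we get $|h^{(l)}|\le(l+1)!\,h/s^l$, so $h$ is real analytic on $I$. Near $s=1$, and therefore on all of $I$, it agrees with
\[
\sum_{l\ge0}(l+1)c_{0,l}(1)(1-s)^l=\int_{[0,1]}\frac{d\omega(p)}{(1-p+ps)^2},
\]
the right side being analytic on $(0,\infty)$. Since $\theta^2K_p=s/(1-p+ps)^2$, two integrations finish the proof.
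\end{proof}

\subsection{A sharp refinement of the SSLI}
The SSLI is the case $M_{j,l}(\log s)^2=2\,j!\,l!>0$. Because the criterion is exact on every interval, it also produces best constants. Write
\[
\Delta_q=\sum_{i=1}^n(\log y_i)^q-\sum_{i=1}^n(\log x_i)^q,\qquad \gamma_j=\sum_{i=1}^j\frac1i,\qquad\gamma_0=0.
\]

\begin{corr}\label{cor:cubes}
Let $0<a<b<\infty$. If $x,y\in(a,b)^n$ and $x\prece y$, then
\[
3(\log a-\gamma_{n-2})\,\Delta_2\ \le\ \Delta_3\ \le\ 3(\log b+\gamma_{n-2})\,\Delta_2,
\]
and neither constant can be improved. The sum $\sum_i(\log x_i)^3$ is E-monotone on $(a,\infty)^n$ if and only if $\log a\ge\gamma_{n-2}$.
\end{corr}
\begin{proof}
We have $M_{j,l}(u^3-3\lambda u^2)=6\,j!\,l!\,(u-\lambda+\gamma_j-\gamma_l)$. For $j+l=n-2$, the extreme values of $\gamma_j-\gamma_l$ are $\pm\gamma_{n-2}$. Apply Theorem~\ref{thm:main} to $\pm(u^3-3\lambda u^2)$.
\end{proof}

As $\gamma_{n-2}\to\infty$, no dimension-free condition can give these inequalities.

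\subsection{Entropy}
The R\'enyi entropy of a probability vector is $H_\alpha(x)=\frac1{1-\alpha}\log\sum_ix_i^\alpha$, with $H_1$ the Shannon entropy. It is E-monotone for $\alpha\le2$; see~\cite{sra}, and~\cite{klemes} for earlier forms of this fact. The criterion gives the exact rule for every positive order.

\begin{theorem}\label{thm:renyi}
Let $\alpha>0$ and $\eps_1=0$. Then $H_\alpha$ is $\eps$-monotone on positive probability vectors if and only if
\begin{equation}\label{eq:renyi}
\eps_k\prod_{i=2}^{k-1}(i-\alpha)\ge0,\qquad k=2,\dots,n.
\end{equation}
In particular, $H_\alpha$ is E-monotone for all $\alpha>0$ when $n\le3$, and exactly for $\alpha\le2$ when $n\ge4$.
\end{theorem}
\begin{proof}
Let $\psi=(s^\alpha-s)/(1-\alpha)$, or $\psi=-s\log s$ if $\alpha=1$. By homogeneity, and since $\eps_1=0$, the monotonicity in question is equivalent to $\eps$-monotonicity of $\sum_i\psi(x_i)$ on $(0,\infty)^n$. For $k\ge2$, formula \eqref{eq:L} gives
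\[
L_{n,k}\psi=\alpha s^\alpha\prod_{i=0}^{n-k-1}(\alpha+i)\prod_{i=2}^{k-1}(i-\alpha).
\]
Now apply Theorem~\ref{thm:main}(a). The last assertion is the case $\eps=(0,1,\dots,1,0)$.
\end{proof}

\subsection{Positive definite matrices}
For a positive definite matrix $A$, the value of $e_k$ at its eigenvalues is $\trace(\wedge^kA)$. Ordering matrices by these traces as in \eqref{eq:order}, Theorem~\ref{thm:main} characterizes the monotone functionals $\trace\psi(A)$ on $n\times n$ matrices with spectrum in $I$. Likewise, \eqref{eq:renyi} is the exact rule for the quantum R\'enyi entropy of positive definite density matrices. The necessity statements carry over because diagonal matrices are allowed.

\section{Subentropy}
Proposition~\ref{prop:local} is not limited to sums. Write $h[x_1,\dots,x_n]$ for the divided difference of $h$. Subentropy is the case $h(s)=-s^n\log s$.

\begin{theorem}\label{thm:sub}
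Let $h\in C^{2n-1}(I)$. Then $F(x)=h[x_1,\dots,x_n]$ is $\eps$-monotone on $I^n$ if and only if
\begin{equation}\label{eq:sub}
\eps_k(-1)^{k-1}\bigl(s^{n-k}h(s)\bigr)^{(2n-1)}\ge0\quad\text{on } I,\qquad k=1,\dots,n.
\end{equation}
\end{theorem}
\begin{proof}
For a polynomial $h$, differentiate $F=\frac1{2\pi i}\oint h(s)P_x(s)^{-1}ds$ under the integral sign, as in~\cite{jm}. At vectors with distinct entries this gives
\[
\frac{\partial F}{\partial e_k}=\frac{(-1)^{k-1}}{2\pi i}\oint\frac{s^{n-k}h(s)}{P_x(s)^2}\,ds=(-1)^{k-1}\bigl(s^{n-k}h\bigr)[x_1,x_1,\dots,x_n,x_n].
\]
The outer terms depend only on the values $h(x_i)$ and $h'(x_i)$. By Hermite interpolation they are therefore equal for every $h$. The mean value theorem for divided differences and coalescence of the nodes show that \eqref{eq:sub} is equivalent to the condition of Proposition~\ref{prop:local}.
\end{proof}

For subentropy and $k\ge2$, the left side of \eqref{eq:sub} is $\eps_k(2n-k)!\,(k-2)!\,s^{1-k}$. This recovers the monotonicity theorem of Jozsa and Mitchison~\cite{jm}. For $h(s)=s^{n-1+\alpha}/(1-\alpha)$, with $\alpha>0$, $\alpha\ne1$ and $k\geq 2$, it is
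\[
\eps_k\,s^{\alpha-k}\prod_{i=0}^{2n-1-k}(\alpha+i)\prod_{i=2}^{k-1}(i-\alpha).
\]
So when $\eps_1=0$, these R\'enyi-type subentropies obey exactly the rule \eqref{eq:renyi}.

\section{Real vectors}\label{sec:real}
Pompe and Neff state their conjecture for every open interval of $\R$. Theorem~\ref{thm:pn} does not require comparable endpoints, so the reflection $x\mapsto-x$ extends it to intervals of negative numbers. The remaining intervals behave differently.

\begin{prop}\label{prop:real}
Let $I\subseteq\R$ be an open interval containing $0$.
\begin{enumerate}
\item[(a)] For every $n\ge2$ there are $x\prece y$ in $I^n$ that are joined by no continuous path in $\R^n$ along which every $e_k$ is monotone.
\item[(b)] For all large $n$, the function $\psi(s)=s^3$ satisfies \eqref{eq:crit} on $\R$ with $\eps=(1,0,1,\dots,1)$, but $\sum_ix_i^3$ is not $\eps$-monotone on $I^n$.
\end{enumerate}
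\end{prop}
\begin{proof}
By scaling, it suffices to give examples in $\R^n$.

(a) Take $x=(-1,-1,1,\dots,1)$ and $y=(1,\dots,1)$. Then $x\prece y$. Along a monotone path $e_n$ would be identically $1$, so no entry could change sign.

(b) The left side of \eqref{eq:crit} is a positive multiple of $s^2$ for $k=1$, a positive constant for $k=3$, and zero otherwise. Let $x$ consist of one entry $3$, twenty-six entries $-1$, and $n-27$ zeros. Then $\sum_ix_i^3=1$, and $e_k(x)=0$ for $k>27$. Expanding $(1+3t)(1-t)^{26}$ gives
\[
r_k:=\frac{k!\,e_k(x)}{494^{k/2}}=\frac{(-1)^k(27-4k)}{494^{k/2}}\cdot\frac{26!}{(27-k)!},\qquad 1\le k\le27 .
\]
We have $r_2=1$, and we claim that $r_k<1$ for $k\ne2$. The only other positive terms are $r_4$, $r_6$, and the $r_k$ with $k\ge7$ odd. Directly,
\[
r_4=\frac{171600}{494^2}<1,\qquad r_6=\frac{23680800}{494^3}<1,\qquad r_7=\frac{165765600}{494^{7/2}}<\frac1{15}.
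\]
For odd $k$ with $7\le k\le25$,
\[
\frac{r_{k+2}}{r_k}=\frac{(27-k)(26-k)(4k-19)}{494\,(4k-27)}.
\]
This ratio is less than $7$ for $k=7$, less than $2$ for $k=9$, and less than $1$ for $k\ge11$. The claim follows.

Now let $y=(v,\dots,v)$, where $v>0$ and $n(n-1)v^2=494$. Then $e_2(y)=e_2(x)$, all $e_k(y)$ are positive, and $k!\,e_k(y)\to494^{k/2}$ for each fixed $k$ as $n\to\infty$. Hence $x\le_\eps y$ for large $n$. But $\sum_iy_i^3=nv^3\to0$.
\end{proof}

Thus, for each $n\ge2$, the conjecture of Pompe and Neff holds on an open interval if and only if that interval does not contain $0$. Part (b) shows that positivity cannot be dropped from Theorem~\ref{thm:main}(a) either. We do not know whether the criterion survives on intervals containing $0$ for the particular sign vector $(1,\dots,1,0)$.

\end{document}
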